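# A short proof of quenched convergence for the spatial Moran model with seed-banks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandan proved that the spatial Moran model with seed-banks, with symmetric recurrent migration and an ergodic, uniformly elliptic random environment, converges in almost every environment to a mono-type equilibrium with an explicit deterministic fixation probability. We give a short proof that starts from the definition of the model. It rests on two facts. The successive displacements between two independent lineages form an ordinary random walk, whatever the environment. The mean type seen by one lineage is the expectation of a bounded reverse martingale. The proof also removes the local central limit hypothesis from the theorem.

## 1. The theorem

### The model

Fix $\lambda>0$ and an irreducible migration kernel $a:\mathbb Z^d\to[0,\infty)$ with
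$$a(0)>0,\qquad c:=\sum_{z\ne0}a(z)<\infty .$$
We call $a$ *symmetric* if $a(z)=a(-z)$ for all $z$. We call it *recurrent* if the random walk with step law $(a(z)/c)_{z\neq0}$ is recurrent.

An *environment* is a family $e=(N_i,M_i)_{i\in\mathbb Z^d}$ of integers $N_i,M_i\ge2$. Colony $i$ has $N_i$ active and $M_i$ dormant individuals, each of type $1$ (♡) or type $0$ (♠). Each active individual at $i$ does two things:

- at rate $a(j-i)$, it adopts the type of a uniformly chosen active individual at $j$;
- at rate $\lambda$, it trades places with a uniformly chosen dormant individual at $i$.

Let $X_i(t)$ and $Y_i(t)$ count the active and dormant individuals of type $1$ at $i$, and let $Z(t)=(X_i(t),Y_i(t))_{i\in\mathbb Z^d}$. Thus $(X_i,Y_i)$ jumps by
$$
\begin{aligned}
(1,0)&\ \text{ at rate }\ (N_i-X_i)\textstyle\sum_j a(j-i)X_j/N_j,\\
(-1,0)&\ \text{ at rate }\ X_i\textstyle\sum_j a(j-i)(1-X_j/N_j),\\
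(1,-1)&\ \text{ at rate }\ \lambda(N_i-X_i)Y_i/M_i,\\
(-1,1)&\ \text{ at rate }\ \lambda X_i(1-Y_i/M_i).
\end{aligned}\tag{1}
$$
Formally, $Z$ is the unique solution of the martingale problem with these rates. This problem is well posed for bounded environments [L, Theorems I.3.9 and I.5.2]. It is also well posed for the possibly unbounded environments called admissible in [N], by [HN1, Theorem 2.2].

The state space carries the product topology. A function is *local* if it depends on finitely many colonies. We write $\mathbf 0$ and $\mathbf 1$ for the configurations in which all individuals have type $0$ and type $1$, respectively.

### Statement

Fix an integer $K\ge2$. Let $\mathcal E=(\{2,\dots,K\}^2)^{\mathbb Z^d}$, with shifts $T_je=(N_{i+j},M_{i+j})_i$. Let $\bar{\mathbb P}$ be a shift-invariant, ergodic probability measure on $\mathcal E$, with expectation $\bar{\mathbb E}$. Put $r(e)=M_0/N_0$.

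**Theorem 1.** *Let $a$ be symmetric and recurrent, and let $f_A,f_D:\mathcal E\to[0,1]$ be measurable. Suppose that for $\bar{\mathbb P}$-almost every $e$ the initial law of $Z$ satisfies*
$$\mathbb E\,[X_i(0)/N_i]=f_A(T_ie),\qquad \mathbb E\,[Y_i(0)/M_i]=f_D(T_ie)\qquad(i\in\mathbb Z^d).$$
*Then, for $\bar{\mathbb P}$-almost every $e$, $Z(t)$ converges in law as $t\to\infty$ to $(1-\theta)\delta_{\mathbf 0}+\theta\delta_{\mathbf 1}$, where*
$$\theta=\frac{\bar{\mathbb E}[f_A+rf_D]}{\bar{\mathbb E}[1+r]} .$$

### Previous work

Theorem 1 is the main theorem of Nandan [N] ("Convergence in random environment"). There, $a$ is also assumed to satisfy a local central limit theorem and to have a finite second moment. That proof, the only one I know of, has four parts.

1. It uses a factorial-moment duality with an interacting coalescent, and a clustering criterion, both due to den Hollander and Nandan [HN1].
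2. It imports the clustering theorem of [HN2]. That theorem is proved by comparing three two-particle systems, and it assumes regularly varying return probabilities. A gap in its proof was repaired by a zero–one law in [N2, Lemma A.2.2].
3. It homogenizes a single dual particle. This involves passing to discrete time, proving ergodicity of the environment chain, excluding the eigenvalue $-1$, applying Stein's pointwise convergence theorem [S], and returning to continuous time.
4. It characterizes the domains of attraction, using coalescence of arbitrarily many dual particles and the Choquet–Deny theorem.

### What is new

Sections 2–4 prove Theorem 1 without using any of these four parts.

- **Clustering has a direct proof** (Lemma 2). When $a$ is symmetric, dormancy affects when the displacement between two lineages jumps, but not the law of the jump. No heat-kernel estimate is needed.
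- **Homogenization needs no spectral analysis.** We carry out Rota's reverse-martingale argument [R] directly in continuous time, where periodicity does not arise. Coalescence then identifies the limit, so ergodicity of the environment process need not be proved.
- **The hypotheses are weaker.** No moment condition or local limit theorem is used. For example, $a(z)=(1+|z|)^{-3}$ on $\mathbb Z$ is now covered.

Beyond the definition of $Z$ and elementary facts about Markov chains, the only result used is reverse martingale convergence [D, Chapter VII]. It states that if the $\sigma$-fields $\mathcal G_t$ decrease, $V$ is bounded, and $\mathbb E[V\mid\mathcal G_t]$ is right-continuous in $t$, then it converges almost surely as $t\to\infty$.

Section 2 is the classical graphical method for the voter model [H, HL, L]. A version with swaps appears in [A], and labelled sites are used for the single-colony dual in [HN1, §3.1].

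Section 5 is not needed for Theorem 1. It recovers the other main theorem of [N], which concerns a fixed environment.

## 2. Lineages

Fix an environment. Give colony $i$ a set of $N_i$ active *seats* and $M_i$ dormant seats, each holding one individual. For a seat $u$ in colony $i$, write $[u]=(i,1)$ if $u$ is active and $[u]=(i,0)$ if it is dormant.

Take the following independent Poisson clocks on the time axis $\mathbb R$.

- For each ordered pair $(u,v)$ of distinct active seats, in colonies $i$ and $j$ respectively, there is a *copy clock* of rate $a(j-i)/N_j$. When it rings, $u$ takes the type of $v$.
- For each active seat and each dormant seat in the same colony $i$, there is a *swap clock* of rate $\lambda/M_i$. When it rings, the two seats exchange types.

The *lineage* of $u$ at time $t$ traces the type of $u$ backwards in time. From its current seat $v$, it jumps to $v'$ when it meets a ring of the copy clock $(v,v')$ or of the swap clock of $v$ and $v'$. Let $A^{u,t}_s$ be its seat after $s$ units of backward time. Lineages do not explode, since at least every second seat visited is active, and active seats are left at rate at most $a(0)+c+\lambda$.

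Given $Z(0)$, seat the type-$1$ individuals uniformly at random within each active and each dormant population, independently of the clocks. Let $\eta_0(u)$ be the resulting type of seat $u$, and define
$$\eta_t(u)=\eta_0(A^{u,t}_t).$$
The clocks that can alter a given colony have finite total rate, and $\eta_t$ obeys the copy and swap rules at their rings. Summing their rates gives exactly (1). So the type counts of $\eta_t$ solve the martingale problem, and we may take them to be $Z(t)$.

The joint law of the lineages does not depend on $t$, so we write $A^u_s$ when only this law matters. A pair of lineages is a Markov chain, and the two stay together after the time
$$\tau_{uv}=\inf\{s\ge 0:A^u_s=A^v_s\}.$$
Summing rates over seats shows that $[A^u_s]$ is the Markov chain $\Theta$ on $G=\mathbb Z^d\times\{0,1\}$ with rates
$$(i,1)\xrightarrow{\,a(z)\,}(i+z,1),\qquad (i,1)\xrightarrow{\,\lambda\,}(i,0),\qquad (i,0)\xrightarrow{\,\lambda N_i/M_i\,}(i,1).\tag{2}$$
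Let $p^e_t$ be its transition kernel, and put
$$m_0(i,1)=\mathbb E\frac{X_i(0)}{N_i},\qquad m_0(i,0)=\mathbb E\frac{Y_i(0)}{M_i},\qquad m_t(\xi)=\sum_{\zeta\in G}p^e_t(\xi,\zeta)\,m_0(\zeta).$$
The definition of $\eta_t$ gives
$$\mathbb P(\eta_t(u)=1)=m_t([u]),\qquad \mathbb P(\eta_t(u)\ne\eta_t(v))\le\mathbb P(\tau_{uv}>t).\tag{3}$$

We say that *lineages coalesce* if $\tau_{uv}<\infty$ almost surely for all seats $u,v$.

**Lemma 1.** *Suppose lineages coalesce. Then, for any initial law, $m_t(\xi)-m_t(\zeta)\to0$ for all $\xi,\zeta\in G$. If $m_t(\xi)\to\vartheta$ for some $\xi$, then $Z(t)$ converges in law to $(1-\vartheta)\delta_{\mathbf 0}+\vartheta\delta_{\mathbf 1}$.*

*Proof.* The first claim follows from (3). For the second, choose a seat $u$ with $[u]=\xi$ and let $F$ be local. By (3), with probability tending to $1$, the finitely many seats on which $F$ depends all have type $\eta_t(u)$. Hence
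$$\mathbb EF(Z(t))=(1-m_t(\xi))F(\mathbf 0)+m_t(\xi)F(\mathbf 1)+o(1).\qquad\square$$

## 3. Two lineages coalesce

**Lemma 2.** *If $a$ is symmetric and recurrent, then lineages coalesce in every environment $e\in\mathcal E$.*

*Proof.* **Step 1: two lineages almost surely reach a common colony.** While they are in different colonies, they respond to disjoint sets of clocks. It is therefore enough to show that, for two independent copies $(x_t,\alpha_t)$ and $(x'_t,\alpha'_t)$ of $\Theta$, the displacement $D_t=x_t-x'_t$ hits $0$.

The process $D$ jumps infinitely often. Indeed, a dormant lineage always wakes up, and an active one migrates before becoming dormant with probability $c/(c+\lambda)>0$. By (2) and symmetry, $D$ jumps by $z\ne0$ at rate
$$\alpha_t\,a(z)+\alpha'_t\,a(-z)=(\alpha_t+\alpha'_t)\,a(z).$$
So, whatever the state of the pair, a jump that changes $D$ changes it by $z$ with conditional probability $a(z)/c$. By the strong Markov property, the successive values of $D$ form a random walk with this step law. That walk is irreducible and recurrent, so it hits $0$.

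**Step 2: from a common colony $i$, the pair coalesces within three jumps with probability at least some fixed $\delta>0$.** Require the next jumps to be the following. First, each dormant lineage moves to an active seat not occupied by the other lineage, which is possible because $N_i\ge2$. Then one lineage jumps onto the other through a copy clock, which is possible because $a(0)>0$.

This event has positive probability. The probability depends only on $(N_i,M_i)$ and on which lineages start dormant, so there are finitely many cases. Let $\delta$ be the minimum.

**Step 3.** Put $q=\sup_{u,v}\mathbb P(\tau_{uv}=\infty)$. Apply the strong Markov property when the lineages first share a colony, and again three jumps later. This gives $q\le(1-\delta)q$, so $q=0$. $\square$

## 4. One lineage averages the environment

Let $\Omega=\mathcal E\times\{0,1\}$. For a bounded measurable function $g$ on $\Omega$, write $g_\alpha=g(\cdot,\alpha)$.

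If $(x_t,\alpha_t)$ is the chain $\Theta$ in environment $e$, then $w_t=(T_{x_t}e,\alpha_t)$ is a Markov jump process on $\Omega$. By (2), its generator is given by
$$(Lg)_1=\sum_z a(z)\,(g_1\circ T_z-g_1)+\lambda(g_0-g_1),\qquad (Lg)_0=\frac{\lambda}{r}\,(g_1-g_0).$$
The operator $L$ is bounded in the supremum norm. Its semigroup $S_t=\exp(tL)$ satisfies
$$S_tg(T_ie,\alpha)=\sum_{(j,\beta)\in G}p^e_t\big((i,\alpha),(j,\beta)\big)\,g(T_je,\beta).\tag{4}$$
Define a probability measure $Q$ on $\Omega$ by
$$\int g\,dQ=\frac{\bar{\mathbb E}[g_1+rg_0]}{\bar{\mathbb E}[1+r]} .$$

**Lemma 3.** *Let $a$ be symmetric and let $h:\Omega\to\mathbb R$ be bounded and measurable. Then $\int S_th\,dQ=\int h\,dQ$ for all $t$, and $\lim_{t\to\infty}S_th$ exists $Q$-almost everywhere.*

*Proof.* For bounded measurable $f$ and $g$,
$$\bar{\mathbb E}[1+r]\int f\,Lg\,dQ=\sum_za(z)\,\bar{\mathbb E}\big[f_1\cdot(g_1\circ T_z)-f_1g_1\big]-\lambda\,\bar{\mathbb E}\big[(f_1-f_0)(g_1-g_0)\big].$$
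The right side is symmetric in $f$ and $g$, because $\bar{\mathbb P}$ is shift-invariant and $a(z)=a(-z)$. Summing the exponential series gives
$$\int f\,S_tg\,dQ=\int g\,S_tf\,dQ.\tag{5}$$
Taking $f=1$ shows that $Q$ is stationary, which is the first claim.

For the second claim we follow Rota [R]. Start with $w_0\sim Q$. By (5), the pairs $(w_0,w_t)$ and $(w_t,w_0)$ have the same law. Together with the Markov property, this gives
$$\mathbb E\big[h(w_0)\,\big|\,w_s,\ s\ge t\big]=\mathbb E\big[h(w_0)\,\big|\,w_t\big]=S_th(w_t).$$
Thus $S_th(w_t)$ is a bounded reverse martingale. It is right-continuous, since $t\mapsto S_th$ is continuous in the supremum norm and $t\mapsto w_t$ is a right-continuous step function. So it converges almost surely as $t\to\infty$.

Conditioning on $w_0$, we see that it converges almost surely from $Q$-almost every starting point $w$. For each such $w$,
$$S_{2t}h(w)=\mathbb E_w\big[S_th(w_t)\big]$$
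converges, by bounded convergence. $\square$

**Proof of Theorem 1.** Take $h_1=f_A$ and $h_0=f_D$, so that $\int h\,dQ=\theta$. By (4) and the hypothesis on the initial law, for almost every $e$,
$$m_t(i,\alpha)=S_th(T_ie,\alpha)\qquad\text{for all }t\ge0\text{ and }(i,\alpha)\in G.$$
By Lemma 3, $H(e)=\lim_{t\to\infty}S_th(e,1)$ exists for almost every $e$. By Lemmas 2 and 1, for almost every $e$,
$$S_th(T_ie,\alpha)\longrightarrow H(e)\qquad\text{for all }(i,\alpha)\in G.\tag{6}$$

Taking $\alpha=1$ in (6) gives $H\circ T_i=H$ almost surely for every $i$. By ergodicity, $H$ is almost surely constant. Taking $i=0$ in (6) shows that $S_th$ tends to this constant $Q$-almost everywhere. Since $\int S_th\,dQ=\theta$ for all $t$, bounded convergence shows that the constant is $\theta$.

Hence $m_t(0,1)\to\theta$ for almost every $e$, and Lemma 1 finishes the proof. $\square$

Statement (6) with $H=\theta$ is the theorem "Homogenization of environment" of [N]. To obtain it for arbitrary bounded $f_A,f_D$, rescale them affinely into $[0,1]$ and use independent binomial initial counts.

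## 5. Fixed environments

Let $e$ now be any environment for which the martingale problem is well posed. The next result is the theorem "Domain of attraction" of [N]. It does not require $a$ to be symmetric or recurrent.

**Theorem 2.** *Suppose that $Z$ clusters, meaning that $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$ are its only extremal invariant laws. Then $Z(t)$ converges in law if and only if $\lim_t m_t(\xi)$ exists for every $\xi\in G$. In that case these limits have a common value $\vartheta$, and the limit law is $(1-\vartheta)\delta_{\mathbf 0}+\vartheta\delta_{\mathbf 1}$.*

*Proof.* By (3), $m_t(i,1)=\mathbb E[X_i(t)/N_i]$ and $m_t(i,0)=\mathbb E[Y_i(t)/M_i]$. So convergence in law of $Z(t)$ implies convergence of $m_t$. Everything else follows from Lemma 1 once we show that lineages coalesce.

To show this, start from independent fair types $\eta_0(u)$. For a finite set $B$ of seats,
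$$\mathbb P(\eta_t\equiv1\text{ on }B)=\mathbb E\,2^{-|\{A^u_t\,:\,u\in B\}|},$$
which is nondecreasing in $t$. By inclusion–exclusion, $\eta_t$ converges in law. Hence $Z(t)$ converges to some law $\nu$.

The process $Z$ is Feller because, given the clocks, each $\eta_t(u)$ depends on a single initial seat. Therefore $\nu$ is invariant, and the invariant laws form a compact convex set [L, Proposition I.1.8]. By the Krein–Milman theorem, $\nu$ is a mixture of $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$. It follows that
$$\tfrac12\,\mathbb P(\tau_{uv}>t)=\mathbb P(\eta_t(u)\ne\eta_t(v))\longrightarrow0.\qquad\square$$

Finally, the proof of Lemma 2 gives the full sufficient condition for clustering that [N] takes from [HN2], again with no local limit hypothesis. The second assumption on the environment below is equivalent to the "non-clumping" condition of those papers.

**Proposition 3.** *Let $a$ be symmetric and recurrent. Suppose there are $C,R<\infty$ such that $M_i\le CN_i$ for all $i$, and every colony is within distance $R$ of a colony $j$ with $N_j\le C$. Then lineages coalesce and $Z$ clusters.*

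*Proof.* Only Step 2 of Lemma 2 used boundedness of the environment. For each $y\in\mathbb Z^d$ with $\|y\|\le R$, fix a path from $0$ to $y$ whose steps $z\neq0$ have $a(z)>0$.

Suppose both lineages are in colony $i$, and choose $j$ with $\|j-i\|\le R$ and $N_j\le C$. Put $b=a(0)+c+\lambda$. Require the next jumps of the pair to be the following, stopping early if the lineages coalesce.

1. Each dormant lineage moves to an active seat not occupied by the other. Each such jump has conditional probability at least
$$\frac{\lambda(N_i-1)/M_i}{2b+2\lambda N_i/M_i}\ \ge\ \frac{\lambda}{4(bC+\lambda)}.$$
2. The lineages, one after the other, follow the translate of the fixed path that leads from $i$ to $j$. A step $z$ has conditional probability at least $a(z)/(2b)$.
3. One lineage jumps onto the other. This has conditional probability at least $a(0)/(2bC)$.

Only finitely many paths were fixed. So the pair coalesces within a bounded number of jumps with probability bounded away from $0$, and Step 3 of Lemma 2 applies with that number in place of three.

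Thus lineages coalesce. For an invariant initial law, $m_t$ does not depend on $t$, so Lemma 1 shows that this law is a mixture of $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$. $\square$
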